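# On algebras of regular functions on quantum groups with a torus

Claude

*Autonomous unpublished manuscript*

## Introduction.

The purpose of this paper is to decide when the infinitesimal data of a quantum group along a torus come from a genuine Hopf algebra of functions.

Bernstein and Khovanova [B-Kh] study a Hopf algebra $A$ through a Hopf ideal $I$ such that $A/I$ is the algebra of functions on a torus $H$. Their basic invariant is the tetramodule $T=I/I^2$. For $H=\mathbb C^*$ they find the metaplectic quantum groups $SL_q(2)(n,\varepsilon)$. They construct the corresponding algebras of functions only as $I$-adically completed Hopf algebras, and they leave open whether ordinary Hopf algebras exist [B-Kh, 8.1].

We work in any rank and with arbitrary parameters, roots of unity included. We consider tetramodules with weights $\pm\alpha_1,\dots,\pm\alpha_r$, the $\alpha_i$ linearly independent, and Hopf algebras in which all commutators $[E_i,F_i]$ are nonzero. Precise definitions are in Sections 1 and \*.1. Our results are the following.

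1. Such a tetramodule comes from an ordinary Hopf algebra if and only if its root system is finite and an explicit integrality condition holds. There is then a unique minimal Hopf algebra $A(T)$, and every other one maps onto it (Theorem 2.2).

2. Suppose that $\bigcap I^n=0$ and that the analogue of the relation $bc=cb$ holds in $gr\,A$. Then $A$ is automatically finitely generated and of polynomial growth, and it is determined by its completion. Unless the parameters satisfy an explicit multiplicative relation, $A=A(T)$ (Theorem 2.3).

3. For every $q$ with $q^2\ne\varepsilon$, the group $SL_q(2)(n,\varepsilon)$ has an ordinary algebra of functions only when it is $SL_q(2)$ or $PSL_q(2)$ (Theorem 7.1). This answers the question of [B-Kh].

The closest earlier classifications concern the enveloping algebra. The papers [A-S], [A-A] and [A-R-S] characterize quantized enveloping algebras among pointed Hopf algebras, assuming that the algebra is a domain of finite Gelfand–Kirillov dimension with generic braiding. We make none of these three assumptions. In [An-G] finiteness of the root system is deduced from polynomial growth, while for us both are conclusions.

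We use the root systems and Lusztig isomorphisms of Heckenberger [H1], [H3], and Angiono's finite presentation theorem [An]. Moving a highest weight along reflections is the method of Azam, Yamane and Yousofzadeh [A-Y-Y], who start from a finite root system. The big cell goes back to Parshall and Wang [P-W]. Bichon and Riche [B-R] take it as an axiom, and here we derive it from the tetramodule. The extensions in Section 4 are of the kind studied in [An2].

## 1. Axiomatic approach.

**1.1.** Let $H$ be a complex torus, $\Lambda$ its lattice of characters, and $S=\mathbb C[H]$, with basis $e^\lambda$. We write $\eta$ for counits and $\iota$ for antipodes. We keep the two assumptions of [B-Kh].

*Assumption I.* $A$ is a Hopf algebra, $I$ is a Hopf ideal, and $A/I=S$.

The two coactions of $S$ grade $A$ by $\Lambda\times\Lambda$. An element of bidegree $(\lambda,\mu)$ has *adjoint weight* $\lambda-\mu$. We put $gr\,A=\bigoplus I^n/I^{n+1}$, and call $A$ *separated* if $\bigcap I^n=0$.

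*Assumption II.* The tetramodule $T=I/I^2$ has the form $\bigoplus_{\alpha\in\Sigma}t_\alpha S$, where $\Sigma\subset\Lambda\setminus\{0\}$ is finite and $t_\alpha\neq0$ has bidegree $(\alpha,0)$.

By [B-Kh, 4.4], $T$ is described by points $\gamma_\alpha\in H$. In $gr\,A$ we have
$$e^\lambda t_\alpha=\lambda(\gamma_\alpha)\,t_\alpha e^\lambda,\qquad \Delta t_\alpha=e^\alpha\otimes t_\alpha+t_\alpha\otimes1 .$$
Let $B^m(T)$ be the minimal graded Hopf algebra of [B-Kh, 5.6]. In present terminology it is the bosonization of the Nichols algebra on the $t_\alpha$. We use the standard facts on Nichols algebras from [A-S2].

**1.2.** *Definition.* $T$ is of *reductive type* if $\Sigma=\{\pm\alpha_1,\dots,\pm\alpha_r\}$, where the $\alpha_i$ are linearly independent, and for all $i,j$
$$\alpha_i(\gamma_{-\alpha_j})=\alpha_j(\gamma_{\alpha_i}),\qquad \gamma_{\alpha_i}\gamma_{-\alpha_i}\ne1 .$$
For $H=\mathbb C^*$ the first condition is the $SL(2)$-type condition of [B-Kh, 7.2]. From now on $T$ is of reductive type.

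Put $K_i=\gamma_{\alpha_i}$, $L_i=\gamma_{-\alpha_i}^{-1}$ and $q_{ij}=\alpha_j(K_i)$. Then $\alpha_j(L_i)=q_{ji}^{-1}$ and $K_i\ne L_i$. Let $Q=\bigoplus\mathbb Z\alpha_i$ and $Q_+=\bigoplus\mathbb Z_{\ge0}\alpha_i$.

For $\beta=\sum n_i\alpha_i$ put $K_\beta=\prod K_i^{n_i}$ and $L_\beta=\prod L_i^{n_i}$. The *height* of $\beta$ is $\sum n_i$. Define
$$\chi(\beta,\beta')=\beta'(K_\beta),\qquad q_\beta=\chi(\beta,\beta),\qquad \kappa_\beta(\lambda)=\lambda(K_\beta L_\beta^{-1}),\qquad\kappa_i=\kappa_{\alpha_i}.$$
So $\kappa_\beta$ is a character of $\Lambda$, and $\kappa_\beta(\beta')=\chi(\beta,\beta')\chi(\beta',\beta)=\kappa_{\beta'}(\beta)$. We call $\beta\in Q_+\setminus\{0\}$ *transparent* if $\kappa_\beta=1$.

**1.3.** Put $y_i=t_{\alpha_i}e^{-\alpha_i}$ and $z_i=t_{-\alpha_i}$. We call $A$ *triangular* if $y_iz_j=z_jy_i$ in $gr\,A$ for all $i,j$. For $SL_q(2)$ this is the relation $bc=cb$. By 1.2 the commutators $y_iz_j-z_jy_i$ are skew-primitive, so $B^m(T)$ is triangular.

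**1.4.** As in [B-Kh, 8.1], a *completed Hopf algebra* $\hat A$ is complete in the $I$-adic topology and has a comultiplication with values in $\hat A\hat\otimes\hat A$. Here $I^n$ denotes the closure of the $n$-th power. All the notions above apply to $\hat A$.

*Definition.* An *algebraic form* of $\hat A$ is a subalgebra $A$ such that $\Delta A\subset A\otimes A$, $\iota A\subset A$, and $A\to S$ is onto.

If $A$ is ordinary, then $A/\bigcap I^n$ is an algebraic form of its completion.

## \*.1. Passing to the dual picture.

**\*.1.1.** Let $A$ be ordinary or completed. Let $U$ be the algebra of functionals which vanish on some $I^n$, with the usual convolution product. It contains $H$.

We use right comodules; they are left $U$-modules. In particular $U$ acts on $A$ by $u\rightharpoonup a=(id\otimes u)\Delta a$. For weight vectors $v$ and $\xi$ in a comodule and its dual basis, the matrix coefficient $c_{\xi,v}$ satisfies $u(c_{\xi,v})=\xi(uv)$. Its bidegree is $(\lambda,\mu)$ if $\xi\in V_\lambda^*$ and $v\in V_\mu$.

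We have $A/I^2=S\oplus T$. Let $x_\alpha$ be the functional equal to $1$ on all $t_\alpha e^\lambda$ and to $0$ on the other adjoint weights. Put $E_i=x_{\alpha_i}$ and $F_i=x_{-\alpha_i}L_i$. Then
$$\begin{gathered}hE_ih^{-1}=\alpha_i(h)E_i,\qquad hF_ih^{-1}=\alpha_i(h)^{-1}F_i\qquad(h\in H),\\ \Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes L_i+1\otimes F_i.\end{gathered}\tag{1}$$

**\*.1.2.** *Lemma.* We have $[E_i,F_j]=\delta_{ij}c_i(K_i-L_i)$ with $c_i\in\mathbb C$. The $E_i$ satisfy the relations of their Nichols algebra, and so do the $F_i$.

*Proof.* A functional which is skew-primitive with respect to two points of $H$ vanishes on $I^2$. Hence it is zero if its adjoint weight is outside $\Sigma\cup\{0\}$.

By (1), $[E_i,F_j]$ is skew-primitive with respect to $K_i$ and $L_j$, so it vanishes for $i\ne j$. For $i=j$ it is a function $f$ on $\Lambda$ with $f(\lambda+\mu)=f(\lambda)\mu(L_i)+\lambda(K_i)f(\mu)$. Symmetry in $\lambda,\mu$ and $K_i\neq L_i$ give $f=c_i(K_i-L_i)$.

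Suppose that some homogeneous Nichols relation has nonzero image in $U$, and take one of least degree. Its image is skew-primitive, and its adjoint weight has height at least $2$ in absolute value. This is impossible. ∎

**\*.1.3.** *Definition.* $A$ is *linked* if all $c_i$ are nonzero.

In this case we rescale the $z_i$ so that
$$[E_i,F_j]=\delta_{ij}(K_i-L_i).\tag{2}$$
Being linked and being triangular are unchanged if every $\alpha_i$ is replaced by $-\alpha_i$.

Let $\mathfrak u$ be the Hopf algebra generated by the group $H$ and $E_i,F_i$, subject to (1), (2) and the Nichols relations. It has a triangular decomposition $\mathfrak u=\mathfrak u^-\otimes\mathbb CH\otimes\mathfrak u^+$, where $\mathfrak u^\pm$ are Nichols algebras [A-R-S, §§1, 3]. A *weight module* is a $\mathfrak u$-module on which $H$ acts algebraically. By \*.1.2, comodules over a linked $A$ are weight modules.

**\*.1.4.** Filter $\mathfrak u$ by the total degree in the $E_i$ and $F_i$. Let $\hat A(T)$ be the space of functionals $f$ on $\mathfrak u$ such that $h\mapsto f(xhx')$ is regular on $H$ for all $x\in\mathfrak u^-$, $x'\in\mathfrak u^+$.

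The operations of $\mathfrak u$ respect the filtration, so $\hat A(T)$ is a completed Hopf algebra. The graded dual of a Nichols algebra is a Nichols algebra, so $gr\,\hat A(T)=B^m(T)$. Thus $\hat A(T)$ is linked and triangular. In rank one and for generic $q$ it is the algebra of [B-Kh, 8.2].

## 2. Existence and uniqueness theorems.

**2.1.** Let $R\subset Q$ be the root system of the matrix $(q_{ij})$. It consists of the weights of the PBW generators of $\mathfrak u^+$ and their negatives [H1]. The matrices with finite $R$ are listed in [H2]. Consider two conditions on $T$.

**(Fin)** $R$ is finite.

**(Int)** If $\beta\in R$, and $q_\beta$ is either $1$ or not a root of unity, then $\kappa_\beta(\Lambda)\subset q_\beta^{\mathbb Z}$.

**2.2.** *Theorem.* Let $T$ be of reductive type. The following are equivalent.

(a) There is an ordinary linked Hopf algebra with tetramodule $T$.

(b) $\hat A(T)$ has an algebraic form.

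(c) Conditions (Fin) and (Int) hold.

If they hold, there is, up to isomorphism, exactly one separated linked Hopf algebra $A(T)$ with $gr\,A(T)=B^m(T)$. It consists of the matrix coefficients of all finite dimensional weight modules. Every Hopf algebra as in (a) maps onto $A(T)$.

**2.3.** *Theorem.* Let $A$ be an ordinary Hopf algebra which is separated, linked and triangular, with tetramodule $T$ of reductive type. Then:

1) $A$ is a finitely generated algebra of finite Gelfand–Kirillov dimension.

2) $A$ is the only algebraic form of its completion.

3) $B^m(T)$ is obtained from $gr\,A$ in finitely many steps. Each step divides by one skew-primitive element of adjoint weight $\pm\beta$, where $\beta$ is transparent.

4) If there is no transparent $\beta$, then $A\cong A(T)$.

When transparent weights exist, we do not list all the algebras $A$.

**2.4.** *Examples.* 1) Let $q$ not be a root of unity, and let $q_{ij}=q^{(\alpha_i,\alpha_j)}$ for a finite root system in the classical sense. Condition (Int) says that $(\Lambda,R)$ is the root datum of a reductive group $G$, with coroots given by $\kappa_\beta=q_\beta^{\beta^\vee}$. No weight is transparent, since $\kappa_\beta(\beta)=q^{2(\beta,\beta)}$. For the standard $K_i,L_i$, Theorem 2.3 therefore characterizes the algebra of functions on $G_q$.

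2) Let $q_{11}=q$, $q_{22}=-1$, $q_{12}q_{21}=q^{-1}$, with $q$ not a root of unity. This is type $sl(2|1)$. The positive roots are $\alpha_1,\alpha_2,\alpha_1+\alpha_2$, and no weight is transparent. Condition (Int) restricts only $\kappa_1$. So coverings in the odd direction do have ordinary algebras of functions.

3) If $R$ is finite and every $q_\beta$ is a root of unity different from $1$, then $A(T)$ exists for every lattice $\Lambda$.

## \*.2. Finite dimensional representations.

**\*.2.1.** We call the family $D=(\alpha_i,K_i,L_i)$ a *datum*, and the $\alpha_i$ its simple roots. Put $(m)_q=1+q+\dots+q^{m-1}$. Fix $p$, and suppose that for every $j\ne p$ the number
$$m_j=\min\{m\ge0:\ (m+1)_{q_{pp}}(q_{pp}^mq_{pj}q_{jp}-1)=0\}$$
exists. Put $m_p=-2$. The *reflected datum* $D'$ is
$$\alpha_j'=\alpha_j+m_j\alpha_p,\qquad K_j'=K_jK_p^{m_j},\qquad L_j'=L_jL_p^{m_j}.$$
It has the same numbers $m_j$. We still have $K'_j\ne L'_j$: this is clear if $j=p$ or $m_j=0$, and if $m_j>0$ then $\kappa_{\alpha'_j}(\alpha'_p)\ne1$.

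We quote three facts.

(R1) [H3] There is an algebra isomorphism $\mathfrak u(D')\to\mathfrak u(D)$ which is the identity on $H$ and sends $E'_p$ to $F_pL_p^{-1}$. So $D$ and $D'$ have the same weight modules.

(R2) [H1], [H3, §3], [C-H] The set $R$, written in terms of the simple roots, depends only on the $q_{ii}$ and $q_{ij}q_{ji}$. It is finite if and only if all iterated reflections exist and only finitely many weights occur as their simple roots. In that case these weights form $R$. A reflection at $p$ changes the set of positive roots only by replacing $\alpha_p$ with $-\alpha_p$, and some sequence of reflections takes $\{\alpha_i\}$ to $\{-\alpha_i\}$.

(R3) [An] If $R$ is finite, the ideal of Nichols relations is finitely generated.

We also need two formulas, both proved by induction on $m$. Put $X_0=E_j$ and $X_{m+1}=E_pX_m-q_{pp}^mq_{pj}X_mE_p$, where $j\neq p$. Then
$$[X_m,F_p]=(m)_{q_{pp}}(q_{pp}^{m-1}q_{pj}q_{jp}-1)L_pX_{m-1}.\tag{3}$$
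If $v$ has weight $\nu$ and $E_pv=0$, then
$$E_pF_p^mv=(m)_{q_{pp}}\,\nu(L_p)\,\bigl(q_{pp}^{1-m}\kappa_p(\nu)-1\bigr)F_p^{m-1}v.\tag{4}$$

**\*.2.2.** *Proposition.* Suppose that the weights of a finite dimensional weight module $V$ generate $\Lambda$. Then (Fin) and (Int) hold.

*Proof.* Consider any datum obtained from $D$ by reflections, and drop the primes. By (R1), $V$ is a weight module for it. Since $K_j\ne L_j$, relation (2) shows that every $E_j$ is nonzero on $V$. Hence every simple root is a difference of two weights of $V$.

For large $m$, $X_m$ vanishes on $V$ for reasons of weight. If $m_j$ did not exist, (3) would give $X_0=E_j=0$ on $V$. So all reflections of this datum exist. By (R2), $R$ is finite.

Let $\beta$ be as in (Int), and choose a datum with $\beta=\alpha_p$. Let $\lambda$ be a weight of $V$. Take $v\ne0$ with $E_pv=0$, of weight $\nu\in\lambda+\mathbb Z\beta$. Take $m$ with $F_p^mv=0\ne F_p^{m-1}v$. Since $(m)_{q_\beta}\ne0$, formula (4) gives $\kappa_\beta(\nu)=q_\beta^{m-1}$. As $\kappa_\beta(\beta)=q_\beta^2$, we get $\kappa_\beta(\lambda)\in q_\beta^{\mathbb Z}$. ∎

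**\*.2.3.** *Proposition.* Suppose that (Fin) and (Int) hold. Then the $\lambda$ for which the simple highest weight module $M(\lambda)$ is finite dimensional generate $\Lambda$.

*Proof.* Every root is simple for some datum, so $\kappa_\beta\ne1$ for $\beta\in R$. By (Int), $q_\beta\ne1$.

Call a root $\beta$ *generic* if $q_\beta$ is not a root of unity. Then $\kappa_\beta=q_\beta^{\beta^\vee}$ with $\beta^\vee\in{\rm Hom}(\Lambda,\mathbb Z)$ and $\beta^\vee(\beta)=2$. Put $\sigma_\beta\lambda=\lambda-\beta^\vee(\lambda)\beta$.

If $\beta=\alpha_p$ in some datum, then $m_j=-\beta^\vee(\alpha_j)$. So $\sigma_\beta$ takes the simple roots of this datum to those of the reflected one. Also $q_{\sigma_\beta\beta'}=q_{\beta'}$ for all $\beta'\in Q$. By (R2), $\sigma_\beta$ preserves $R$, and it preserves the set of generic roots.

Thus the $\sigma_\beta$ generate a finite group acting on $Q\otimes\mathbb R$. Choose an invariant inner product, and choose $\rho\in Q$ with $(\rho,\alpha_i)>0$ for all $i$. On $Q$ we have $\beta^\vee=2(\beta,\cdot)/(\beta,\beta)$.

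Fix $\mu\in\Lambda$ and put $\lambda=\mu+n\rho$, with $n$ large. Let $D=D_0,\dots,D_N$ be a sequence of reflections which takes $\{\alpha_i\}$ to $\{-\alpha_i\}$. We show by induction that $M(\lambda)$ has a highest weight vector for $D_k$, of weight $\nu_k=n\rho_k+O(1)$. Here $\rho_k\in Q$ does not depend on $n$ and has positive inner product with all generic roots which are positive for $D_k$. We start with $\rho_0=\rho$.

Let $v$ be such a vector for $D_k$, and let the next reflection be at $\beta=\alpha_p$. Suppose that $F_p^{m+1}v=0\ne F_p^mv$. Then $F_p^mv$ is a highest weight vector for $D_{k+1}$. Indeed, $E'_p$ kills it by (R1). For $j\ne p$, $E'_j$ kills it because $\nu_k-m\beta+\alpha'_j$ is not a weight of $M(\lambda)$.

If $\beta$ is not generic, $F_p$ is nilpotent. So $m$ exists and is bounded independently of $n$, and we take $\rho_{k+1}=\rho_k$.

If $\beta$ is generic, then $\beta^\vee(\nu_k)\ge0$ for large $n$. By (4) and simplicity of $M(\lambda)$, we have $m=\beta^\vee(\nu_k)$. We take $\rho_{k+1}=\sigma_\beta\rho_k$. This completes the induction.

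The weights of $M(\lambda)$ now lie in the finite set $(\lambda-Q_+)\cap(\nu_N+Q_+)$. So $M(\mu+n\rho)$ is finite dimensional for every $\mu$ and all large $n$. These weights generate $\Lambda$. ∎

## 3. The big cell.

**3.1.** In Sections 3–5, $\hat A$ is a linked triangular completed Hopf algebra and $\mathcal G=gr\,\hat A$. Let $Y$ and $Z$ be the subalgebras of $\mathcal G$ generated by the $y_i$ and by the $z_i$. Then $B^+=YS$ and $B^-=ZS$ are Hopf subalgebras of $\mathcal G$. The degree $n$ part of $B^\pm$ is the part of $\mathcal G_n$ whose adjoint weights have height $\pm n$.

The algebra $\hat A/I^n$ has no adjoint weights of height $\pm n$. So the component of height $\pm n$ of an element $a\in\hat A$ has a symbol $\pi_n^\pm(a)\in\mathcal G_n$. The sums $\pi^\pm=\sum_n\pi^\pm_n$ are Hopf algebra maps to the completions of $B^\pm$. Indeed, heights add under multiplication and comultiplication, and terms involving a height of the wrong sign lie in a higher power of $I$.

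Put $\jmath=(\pi^-\otimes\pi^+)\Delta$. This algebra map takes values in the completion of the cotensor product of $B^-$ and $B^+$ over $S$. That cotensor product is $Z\otimes S\otimes Y$ as a vector space.

**3.2.** *Lemma.* The map $\jmath$ identifies $\hat A$, as a bigraded algebra, with the completion of $\mathcal G$. Also $\mathcal G=Z\otimes S\otimes Y$ as a vector space.

*Proof.* The map $gr\,\jmath$ sends $z_i$, $e^\lambda$, $y_i$ to $z_i\otimes1$, $e^\lambda\otimes e^\lambda$, $1\otimes y_i$. By triangularity, the multiplication $Z\otimes S\otimes Y\to\mathcal G$ is onto. Its composition with $gr\,\jmath$ is the identity. Hence both maps are bijective, and so is $\jmath$. ∎

We use this identification from now on. It does not respect the comultiplication.

**3.3.** An element $a$ lies in the completion of $B^+$ if and only if $\jmath(a)$ has no terms of positive degree in the first factor. By coassociativity and injectivity of $\jmath$, this is equivalent to
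$$(\pi_n^-\otimes id)\Delta a=0\quad\text{for all }n>0.\tag{5}$$
Hence $B^+\subset\hat A$ is stable under $U\rightharpoonup$. The map $\pi^+$ is the identity on $B^+$, so $(id\otimes\pi^+)\Delta$ restricts to the comultiplication of $B^+$.

The antipode of $B^\pm$ satisfies $\iota^2y_i=q_{ii}^{-1}y_i$ and $\iota^2z_i=q_{ii}z_i$. Since $\jmath\iota^2=(\iota^2\otimes\iota^2)\jmath$, the map $\iota^2$ acts by a nonzero scalar on each adjoint weight space of $\hat A$.

**3.4.** *Lemma.* For $b\in B^+$ we have $F_i\rightharpoonup b=b\,y_i-y_i\,(L_i\rightharpoonup b)$.

*Proof.* As functions of $b$, both sides satisfy $\delta(ab)=a\,\delta(b)+\delta(a)(L_i\rightharpoonup b)$. Both raise adjoint weights by $\alpha_i$.

By its bidegree, $F_i\rightharpoonup e^\lambda=f(\lambda)y_ie^\lambda$ for some scalar $f(\lambda)$, and $E_i\rightharpoonup e^\lambda=0$. Hence
$$f(\lambda)=(E_iF_i)(e^\lambda)=[E_i,F_i](e^\lambda)=\lambda(K_i)-\lambda(L_i).$$
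So the difference $\delta$ of the two sides vanishes on $S$.

Let $b$ have adjoint weight $\beta$. Apply $\delta$ to $e^\lambda b=\lambda(K_\beta)be^\lambda$, and use $e^\lambda\delta(b)=\lambda(K_\beta K_i)\delta(b)e^\lambda$. We get $(\lambda(K_i)-\lambda(L_i))\delta(b)=0$ for all $\lambda$. Since $K_i\ne L_i$, we have $\delta=0$. ∎

## 4. Relations in $gr\,A$.

**4.1.** Let $\mathfrak N\subset Y$ be the kernel of the map from $Y$ to the Nichols algebra. Then $\mathfrak NS$ is a Hopf ideal of $B^+$. An element $x\in Y$ of adjoint weight $\beta$ lies in $\mathfrak N$ if and only if it is killed by all words of weight $\beta$ in the $E_i$.

For $\lambda\in\Lambda$ choose $\theta_\lambda\in H$ with $\alpha_i(\theta_\lambda)=\kappa_i(\lambda)$ for all $i$. This is possible because the $\alpha_i$ are independent. We view $\theta_\lambda$ as a character of $B^+$, and define a right action of $B^+$ on itself by
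$$b\triangleleft_\lambda x=\iota(x_{(1)})\,\theta_\lambda(x_{(2)})\,b\,x_{(3)} .$$
Here and in 5.2, Sweedler's notation refers to the comultiplication of $B^+$.

We have $\Delta y_i=1\otimes y_i+y_i\otimes e^{-\alpha_i}$. So for $b\in Y$ of adjoint weight $\beta$, Lemma 3.4 gives
$$F_i\rightharpoonup(be^\lambda)=\lambda(K_i)\bigl(by_i-\kappa_i(\lambda)^{-1}\chi(\beta,\alpha_i)\,y_ib\bigr)e^\lambda=\lambda(K_i)\,(b\triangleleft_\lambda y_i)\,e^\lambda.\tag{6}$$

The assignment $F_i\mapsto y_i$, $L_i\mapsto e^{-\alpha_i}$ reverses products and preserves coproducts, because $L_iF_jL_i^{-1}=q_{ji}F_j$ and $e^{\alpha_i}y_je^{-\alpha_i}=q_{ji}y_j$. So it takes the ideal of Nichols relations in the $F_i$ onto $\mathfrak N$. These relations hold in $U$ by \*.1.2. Therefore (6) gives
$$b\triangleleft_\lambda x=0\qquad\text{for all }b\in Y,\ x\in\mathfrak N,\ \lambda\in\Lambda.\tag{7}$$

**4.2.** Suppose that $\mathfrak N\ne0$. Let $x\in\mathfrak N$ be a nonzero element of least degree, with adjoint weight $\beta$. Then $\Delta x=1\otimes x+x\otimes e^{-\beta}$, and (7) becomes
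$$bx=\kappa_\beta(\lambda)^{-1}\,x\,e^\beta be^{-\beta}.$$
Taking $b=1$, we see that $\beta$ is transparent. The same formula then shows that $x$ commutes, up to a scalar, with every homogeneous element of $Y$.

Now $xB^+$ is a Hopf ideal, and (7) passes to the quotient. So we can repeat the argument in $Y/xY$.

If $R$ is finite, then by (R3) the ideal $\mathfrak N$ is generated in degrees at most some $d$. Each step lowers the dimension of the part of degree at most $d$, so the process stops. It ends at the Nichols algebra, which has polynomial growth by its PBW basis. If $Y/xY$ has polynomial growth, then so does $Y$.

Replacing $\alpha_i$ by $-\alpha_i$ gives the same results for $Z$.

**4.3.** *Summary.* If there is no transparent weight, then $\mathcal G=B^m(T)$. If $R$ is finite, then $B^m(T)$ is obtained from $\mathcal G$ in finitely many steps as in 2.3.3), and $\mathcal G=Z\otimes S\otimes Y$ has polynomial growth.

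## 5. Algebraic forms.

**5.1.** Let $A$ be an algebraic form of $\hat A$. It is bigraded and stable under $U\rightharpoonup$. Its elements have finite coproducts, so $A\subset\mathcal G$. Put
$$P=\{\lambda\in\Lambda:\ e^\lambda\in A\}.$$
This is a monoid.

By 3.3, $A\cap Ye^\lambda$ is a subcomodule of $A$. Every nonzero subcomodule of it contains $e^\lambda$, since the coproduct of $xe^\lambda$ in $B^+$ contains the term $e^\lambda\otimes xe^\lambda$. So for $\lambda\in P$ the element $e^\lambda$ generates a simple comodule $N(\lambda)$.

Every simple comodule $V$ is of this form. Indeed, let $\lambda$ be a weight of $V$ which is maximal for the order given by $Q_+$, and let $0\ne\xi\in V_\lambda^*$. The coefficients $c_{\xi,w}$ satisfy (5). So $w\mapsto c_{\xi,w}$ embeds $V$ in $A\cap Ye^\lambda$.

Since $A\to S$ is onto, every $\lambda\in\Lambda$ is a weight of some simple comodule.

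We shall use the following formula, in which $(v_l)$ is a basis of weight vectors:
$$\jmath(c_{\xi,v})=\sum_l\pi^-(c_{\xi,v_l})\otimes\pi^+(c_{v_l^*,v}).\tag{8}$$

**5.2.** *Lemma.* $P$ generates $\Lambda$. For each $i$ there is $\lambda\in P$ such that $y_ie^\lambda$ and $z_ie^\lambda$ lie in $A$.

*Proof.* Let $J$ be the set of those $j$ for which $y_je^\lambda\in A$ for some $\lambda\in P$.

*Step 1. If $j\in J$, then $\alpha_j\in\mathbb ZP$.* Let $V$ be the comodule generated by $y_je^\lambda$. In $V\otimes V$ the spaces of weight $2\lambda-\alpha_j$ and $2\lambda$ have dimensions $2$ and $1$. So there is $w\ne0$ of weight $2\lambda-\alpha_j$ with $E_jw=0$. Take a functional $\xi$ on this weight space with $\xi(w)=1$. By (8), $c_{\xi,w}=e^{2\lambda-\alpha_j}$. Hence $2\lambda-\alpha_j\in P$.

*Step 2. $J$ contains all indices.* Suppose not. For every $i\notin J$ we have $\kappa_i=1$ on $P$, by (6) with $b=1$. By Step 1, $\kappa_i(\alpha_j)=1$ for $j\in J$. Therefore $E_iE_j=q_{ij}E_jE_i$ for $i\notin J$, $j\in J$, since this is a Nichols relation.

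Write $N(\lambda)=Xe^\lambda$ with $X\subset Y$. By 3.3, $\Delta X\subset X\otimes B^+$.

We claim that a homogeneous $x\in X$ either lies in $\mathfrak N$ or is a polynomial in the $y_j$, $j\in J$. Otherwise, by 4.1, some word in the $E$'s sends $x$ to a nonzero scalar, and this word contains a letter with index outside $J$. By the commutation just proved, we can move such a letter $E_i$ to the extreme left. The rest of the word sends $xe^\lambda$ to a nonzero multiple of $y_ie^\lambda$. This contradicts $i\notin J$.

Fix $i\notin J$. Put $\theta=\theta_{\alpha_i}$ and $\psi(x)=1\triangleleft_{\alpha_i}x$. On $\mathfrak N$ we have $\psi=0=\eta$, by (7). For $j\in J$ we have $\alpha_j(\theta)=\kappa_j(\alpha_i)=1$, so $\psi=\eta$ on polynomials in these $y_j$. Thus $\psi=\eta$ on $X$.

Now let $0\ne x\in X$ have adjoint weight $\beta$. Then
$$\iota(x)=\psi(x_{(1)})\,\iota(x_{(2)})=\iota(x_{(1)})\,\theta(x_{(2)})=\beta(\theta)^{-1}\iota(x).$$
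Hence $\kappa_i(\beta)=\kappa_\beta(\alpha_i)=\beta(\theta)=1$. So $\kappa_i=1$ on all weights $\lambda-\beta$ of all simple comodules. This means $K_i=L_i$, a contradiction.

*Step 3.* By Steps 1 and 2, $Q\subset\mathbb ZP$. By 5.1, $\Lambda=P-Q_+$. Hence $P$ generates $\Lambda$.

Given $i$, choose $\lambda\in P$ with $\kappa_i(\lambda)\ne1$, and put $v=e^\lambda\in N(\lambda)$. By (6), $F_iv$ is a nonzero multiple of $y_ie^\lambda$. Take $\xi\in N(\lambda)^*_{\lambda-\alpha_i}$ with $\xi(F_iv)\ne0$. By (8), $c_{\xi,v}$ is a multiple of $z_ie^\lambda$. It is nonzero because $F_i(c_{\xi,v})\ne0$. ∎

**5.3.** *Proposition.* Let $A$ be an algebraic form of $\hat A$, and put $I_A=A\cap I$. Then:

1) Every element of $\mathcal G$ has the form $e^{-\mu}a$ with $\mu\in P$ and $a\in A$.

2) $A/I_A^n=\hat A/I^n$ for all $n$. In particular, $gr\,A=\mathcal G$.

3) $A$ is the only algebraic form of $\hat A$.

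4) $A$ is a finitely generated algebra.

*Proof.* 1) By 5.2 this holds for $y_i$, $z_i$ and $e^\lambda$. These elements commute with each $e^\mu$ up to scalars, so it holds for monomials. As $P$ is a commutative monoid, finitely many monomials have a common denominator.

2) By 1), $\mathcal G$ is the left ring of fractions of $A$ with respect to $\{e^\mu:\mu\in P\}$. Each such $e^\mu$ is invertible modulo $I_A$, hence modulo $I_A^n$. So the map $A\to A/I_A^n$ extends to $\mathcal G$.

The extension sends $\mathcal G_{\ge1}$ into $I_A/I_A^n$, so it kills $\mathcal G_{\ge n}=(\mathcal G_{\ge1})^n$. The resulting map from $\hat A/I^n=\mathcal G/\mathcal G_{\ge n}$ to $A/I_A^n$ is inverse to the natural one.

3) Two algebraic forms generate a third. So it is enough to show that a form $A'\supset A$ equals $A$. By 3.3, $\iota$ is bijective on $A'$.

Let $C\subset A'$ be a finite dimensional subcoalgebra. By 1), $aC\subset A$ for some $a=e^\mu$ with $\mu\in P$. For $b\in C$, using the comultiplication of $A'$, we have
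$$a_{(1)}\otimes a_{(2)}b=\Delta(ab_{(2)})\cdot(\iota^{-1}b_{(1)}\otimes1).$$
The left side lies in $A\otimes A'$ and the right side in $A'\otimes A$. So both lie in $A\otimes A$. Since $\eta(a)=1$, we get $b=\iota(a_{(1)})a_{(2)}b\in A$.

4) Choose a finite dimensional subcoalgebra $C\subset A$ whose image generates $S$. It is bigraded, so $\iota^2C=C$ by 3.3. The subalgebra generated by $C+\iota C$ is an algebraic form. By 3), it equals $A$. ∎

## 6. Proofs of the theorems.

**6.1.** *Proof of Theorem 2.2.* (a)⇒(c). Since $A\to S$ is onto, some finite dimensional comodule has weights which generate $\Lambda$. Apply \*.2.2.

(c)⇒(b). The matrix coefficients of finite dimensional weight modules form an ordinary Hopf subalgebra $A(T)\subset\hat A(T)$. By \*.2.3 it maps onto $S$.

(b)⇒(a). By 5.3.2), an algebraic form has the same quotients modulo $I^n$ as $\hat A(T)$. So it is linked, and its associated graded algebra is $B^m(T)$.

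Now let $A$ be as in (a). By \*.1.2, elements of $A$ define functionals on $\mathfrak u$. This gives a Hopf algebra map $A\to\hat A(T)$ which is an isomorphism modulo $I^2$. Its image is an algebraic form, so it equals $A(T)$ by 5.3.3).

If $gr\,A=B^m(T)$, this map is bijective on associated graded algebras. If $A$ is also separated, the map is therefore injective. ∎

**6.2.** *Proof of Theorem 2.3.* The algebra $A$ is an algebraic form of its completion, and $R$ is finite by 2.2. Assertion 2) and finite generation follow from 5.3. Assertion 3) follows from 4.3. Since $A$ is a subalgebra of $\mathcal G$, it has finite Gelfand–Kirillov dimension, again by 4.3. Assertion 4) follows from 4.3 and the uniqueness in 2.2. ∎

## 7. Back to metaplectic groups of $SL(2)$-type.

**7.1.** Let $H=\mathbb C^*$, with coordinate $s$. Let $\alpha=s^n$ with $n\ge1$, and
$$s(\gamma_\alpha)=\varepsilon q^{-1},\qquad s(\gamma_{-\alpha})=q^{-1},\qquad\varepsilon^n=1 .$$
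We assume $q^2\ne\varepsilon$, which is needed for the commutator formula in [B-Kh, \*.7.5] to make sense. Then $T$ is of reductive type, with $q_{11}=q^{-n}$ and $\kappa_1(s)=\varepsilon q^{-2}$.

The algebra $B_q(n,\varepsilon)$ of [B-Kh, 7.3] is the triangular algebra with $Y=\mathbb C[y]$ and $Z=\mathbb C[z]$. The question of [B-Kh, 8.1] asks for an ordinary linked $A$ with $gr\,A=B_q(n,\varepsilon)$.

For generic $q$, the nonexistence part of the following theorem can also be deduced from [B-Kh, \*.8.3]. When $q^n\neq1$ is a root of unity, $B_q(n,\varepsilon)$ is larger than $B^m(T)$, so Theorem 2.2 does not decide the question. The proof below covers all $q$.

*Theorem.* An ordinary linked Hopf algebra $A$ with $gr\,A=B_q(n,\varepsilon)$ exists if and only if $(n,\varepsilon)$ is $(2,1)$ or $(1,1)$.

*Proof.* Suppose that $A$ exists. We may assume that it is separated. Then $A\subset\mathcal G=B_q(n,\varepsilon)$, so $A$ is a domain.

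For $\lambda\in P$, let $d(\lambda)$ be the largest $k$ with $y^ke^\lambda\in N(\lambda)$. Applying (6) to this element, we get
$$\kappa_1(\lambda)=q_{11}^{\,d(\lambda)}.\tag{9}$$

We show that $d$ is additive. Let $v,w$ be the highest and lowest weight vectors of $N(\lambda)$, and $v',w'$ those of $N(\lambda')$. By simplicity, the coefficients $c_{v^*,w}$ and $c_{w^*,v}$ are nonzero, and likewise for $v',w'$. Products of these coefficients are nonzero, because $A$ is a domain.

Hence $v\otimes v'$ and $w\otimes w'$ generate the same subcomodule of $N(\lambda)\otimes N(\lambda')$. Both have nonzero image in a simple quotient of it, and this quotient is $N(\lambda+\lambda')$. So $d(\lambda+\lambda')=d(\lambda)+d(\lambda')$.

By 5.2, $d$ extends to a homomorphism $\Lambda\to\mathbb Z$, and (9) holds on $\Lambda$. As $\kappa_1\ne1$, we have $d\ne0$.

The dual of $N(\lambda)$ is $N(d(\lambda)\alpha-\lambda)$. Hence $d(d(\lambda)\alpha-\lambda)=d(\lambda)$ for $\lambda\in P$, which gives $d(\alpha)=2$. Thus $n\,d(s)=2$. If $n=1$, then $\varepsilon=1$. If $n=2$, then (9) reads $\varepsilon q^{-2}=q^{-2}$, so again $\varepsilon=1$.

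Conversely, the algebra $A_q$ of functions on $SL_q(2)$ has $gr\,A_q=B_q(2,1)$ [B-Kh, 7.5]. It is linked, since $E$ and $F$ do not commute on the two-dimensional comodule.

For $(n,\varepsilon)=(1,1)$, take $p$ with $p^2=q$, and take the part of $A_p$ of even bidegree. It is an algebraic form of the even part of the completion of $A_p$. That completed Hopf algebra is linked, and its associated graded algebra is $B_q(1,1)$. Apply 5.3.2). ∎

**7.2.** *Remark.* Let $q^n$ be a root of unity of order $N>1$. Then (Fin) and (Int) hold for every $(n,\varepsilon)$. So each metaplectic tetramodule does come from an ordinary Hopf algebra $A(T)$, with
$$gr\,A(T)=B_q(n,\varepsilon)/(y^N,z^N).$$
On the other hand, by 4.2, even a completed linked Hopf algebra with associated graded algebra $B_q(n,\varepsilon)$ can exist only if $(\varepsilon q^{-2})^N=1$.
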